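\documentclass{amsart}

\usepackage{enumerate}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\loc}{\operatorname{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasiconformality via retraced curves]{Geometric and analytic quasiconformality via retraced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Williams's theorem that the geometric and analytic definitions of quasiconformality agree, with the same constant, for homeomorphisms between separable, locally finite metric measure spaces. By running curves back and forth, we show that the upper gradients of a continuous map are exactly the admissible functions of a single curve family. The modulus inequality therefore supplies upper gradients directly, without approximation or weak compactness. The proof also covers the exponent $Q=1$.
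\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Quasiconformality of a homeomorphism $f\colon(X,\mu)\to(Y,\nu)$ between metric measure spaces can be expressed geometrically, through the moduli of curve families, or analytically, through the minimal weak upper gradient $g_f$ and the volume derivative $J_f$. In $\mathbb R^n$ the agreement of the two definitions is classical \cite{Vaisala}. Heinonen, Koskela, Shanmugalingam, and Tyson \cite[Theorem 9.8]{HKST} established it quantitatively for spaces of locally $Q$-bounded geometry. Williams \cite{Williams} then removed all geometric assumptions and obtained the sharp constant.

The aim of this note is to give a simpler proof of Williams's theorem.

\subsection*{Equivalence of the definitions.}
For $Q>1$, the following statement is \cite[Theorem 1.1]{Williams}.

\begin{theorem}
\label{main}
Let $1\leq Q<\infty$ and $0<K<\infty$. For a homeomorphism $f\colon X\to Y$ between separable, locally finite metric measure spaces, the following are equivalent.
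\begin{enumerate}[(I)]
\item $f\in N^{1,Q}_{\loc}(X,Y)$, and $g_f^Q\leq KJ_f$ holds $\mu$-almost everywhere.
\item $\Mod_Q(\Gamma)\leq K\Mod_Q(f(\Gamma))$ for all curve families $\Gamma$ in $X$.
\end{enumerate}
\end{theorem}

The difficulty is to produce an upper gradient from (II). Williams applies (II) to the curves whose images have endpoints at least $\epsilon$ apart. This gives functions that satisfy the upper gradient inequality up to an error $\epsilon$. He removes the error by a limiting argument that uses the reflexivity of $L^Q$, Mazur's lemma, and Fuglede's lemma \cite[Theorem 3.10]{Williams}, as Balogh, Koskela, and Rogovin \cite{BKR} had done for the metric definition. The later treatments known to us extend the theorem to non-injective maps and keep this method; see Guo and Williams \cite[Theorem 6.15]{GW}, Ntalampekos and Romney \cite[Section 7]{NR}, and Ikonen, Lu\v ci\'c, and Pasqualetto \cite{ILP}.

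\subsection*{Upper gradients as admissible functions.}
With a different curve family there is no error to remove.

\begin{theorem}
\label{retrace}
Let $h\colon X\to Z$ be a continuous map between metric spaces, and let $\Lambda(h)$ be the family of curves $\gamma$ in $X$ for which $h\circ\gamma$ has length at least $1$. A Borel function $\rho\colon X\to[0,\infty]$ is an upper gradient for $h$ if and only if it is admissible for $\Lambda(h)$.
\end{theorem}

The reason is that a curve whose image has length $1/n$ becomes a member of $\Lambda(h)$ when it is traversed $n$ times, alternately forward and backward. Admissibility for this one family thus controls $h$ at every scale. Since the constant function $1$ is admissible for $f(\Lambda(f))$, condition (II) immediately gives upper gradients $\rho$ for $f$ with $\int_X\rho^Q\,d\mu\leq K\nu(Y)+\epsilon$, and it only remains to localize this estimate.

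Theorem \ref{retrace} is the one new ingredient. We have not found it, or the case $Q=1$ of Theorem \ref{main}, in the literature. The localization and the implication (I)$\Rightarrow$(II) follow \cite{Williams} in outline. We prove them in full, using only measure theory and the elementary properties of length and modulus recalled below.

\subsection*{Organization of the paper.}
Section \ref{preliminaries} fixes the definitions. Section \ref{gradients} contains a standard lemma on weak upper gradients and the proof of Theorem \ref{retrace}. Theorem \ref{main} is proved in Section \ref{equivalence}.

\section{Preliminaries and notation}
\label{preliminaries}

From now on $X$ and $Y$ are separable metric spaces with locally finite Borel regular measures $\mu$ and $\nu$, the map $f\colon X\to Y$ is a homeomorphism, and $h\colon X\to Z$ is a continuous map into a metric space. Distances are written $|z-z'|$. We fix $1\leq Q<\infty$ and put $0\cdot\infty=0$. A function is in $L^Q_{\loc}(X)$ if it is in $L^Q$ on a neighborhood of each point.

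Let $f^*\nu(E)=\nu(f(E))$. The space $X$ is a countable union of open sets on which $\mu$ and $f^*\nu$ are finite, so both measures are $\sigma$-finite and outer regular on Borel sets. The volume derivative $J_f$ is the density of the absolutely continuous part of $f^*\nu$ with respect to $\mu$. Thus there is a Borel set $N$ with $\mu(N)=0$ such that
\begin{equation}
\label{jacobian}
\int_E J_f\,d\mu=f^*\nu(E\setminus N)\qquad\text{for all Borel sets }E\subseteq X.
\end{equation}

\subsection*{Arc length.}
As in \cite{Williams}, a \emph{curve} is any continuous map $\gamma$ from a compact interval $[a,b]$ into a metric space. We write $h(\gamma)=h\circ\gamma$, denote length by $l(\gamma)$, and set $v_\gamma(t)=l(\gamma|_{[a,t]})$. A rectifiable curve factors as $\gamma=\gamma^s\circ v_\gamma$, where $\gamma^s$ is its arc-length parametrization, and
$\int_\gamma\rho\,ds=\int_0^{l(\gamma)}\rho(\gamma^s(t))\,dt$
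for Borel functions $\rho\geq0$. Lengths and line integrals add under concatenation and are unchanged when a curve is reversed. If $v_\gamma$ is absolutely continuous, a change of variables gives
\begin{equation}
\label{change}
\int_\gamma\rho\,ds=\int_a^b\rho(\gamma(t))\,v_\gamma'(t)\,dt.
\end{equation}

\subsection*{Curve modulus.}
A Borel function $\rho\colon X\to[0,\infty]$ is \emph{admissible} for a curve family $\Gamma$ if $\int_\gamma\rho\,ds\geq1$ for all rectifiable $\gamma\in\Gamma$. The infimum of $\int_X\rho^Q\,d\mu$ over such $\rho$ is the \emph{modulus} $\Mod_Q(\Gamma)$. Modulus is monotone and countably subadditive, and ``almost every curve'' means every curve outside a family of modulus zero. A family of curves in an open set $U$ has the same modulus in $U$ as in $X$, since admissible functions can be extended by zero.

We need three immediate consequences of the definition, which go back to \cite{Fuglede}.
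\begin{enumerate}[(a)]
\item A nonnegative Borel function $\rho\in L^Q(X)$ has finite integral along almost every rectifiable curve. Indeed, $\epsilon\rho$ is admissible for the remaining curves for every $\epsilon>0$.
\item If $\Mod_Q(\Gamma)=0$, then almost every curve has no subcurve in $\Gamma$. Indeed, a function admissible for $\Gamma$ is admissible for the curves having such a subcurve.
\item If $\Mod_Q(\Gamma)=0$, then some nonnegative Borel function in $L^Q(X)$ has infinite integral along every rectifiable curve in $\Gamma$. Take the sum of admissible functions $\rho_j$ with $\|\rho_j\|_Q\leq2^{-j}$.
\end{enumerate}

\subsection*{Upper gradients.}
A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} for $h$ if
\begin{equation}
\label{ug}
|h(\gamma(b))-h(\gamma(a))|\leq\int_\gamma g\,ds
\end{equation}
for all rectifiable $\gamma\colon[a,b]\to X$. It is a \emph{weak upper gradient} if this holds for almost every such curve.

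The continuous map $h$ is locally bounded, so it belongs to $N^{1,Q}_{\loc}(X,Z)$ precisely when it has an upper gradient in $L^Q_{\loc}(X)$. A weak upper gradient in $L^Q_{\loc}(X)$ suffices, because adding the function from (c) turns it into an upper gradient (cf.\ \cite[Lemma 2.4]{KM}). The \emph{minimal weak upper gradient} $g_h$ is the smallest weak upper gradient in $L^Q_{\loc}(X)$, up to $\mu$-null sets. Its existence is well known, and a short proof is recalled in Remark \ref{existence}.

\section{Analysis of upper gradients}
\label{gradients}

The first lemma combines the familiar gluing, lattice, and chain rule properties of weak upper gradients; see \cite[Chapter 6]{HKSTbook}. The method of differentiating along curves is that of \cite[Section 3]{Williams}.

\begin{lemma}
\label{glue}
Let $\{U_i\}$ be a countable open cover of $X$, with repetitions allowed, and let $g_i\in L^Q_{\loc}(U_i)$ be a weak upper gradient for $h|_{U_i}$. Put
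\[
g(x)=\inf\{g_i(x):x\in U_i\}.
\]
Then for almost every rectifiable curve $\gamma$, the curve $h(\gamma)$ is rectifiable and
\begin{equation}
\label{chain}
\int_{h(\gamma)}\sigma\,ds\leq\int_\gamma(\sigma\circ h)\,g\,ds
\qquad\text{for all Borel }\sigma\colon Z\to[0,\infty].
\end{equation}
In particular, $g$ is a weak upper gradient for $h$, and $g\in L^Q_{\loc}(X)$.
\end{lemma}

\begin{proof}
Clearly $g$ is Borel and lies in $L^Q_{\loc}(X)$. Replacing each $U_i$ by countably many open subsets that cover it, we may assume that $g_i\in L^Q(U_i)$.

By (a) and (b), almost every rectifiable curve $\gamma$ has two properties for all $i$: the extension of $g_i$ by zero has finite integral along $\gamma$, and $g_i$ satisfies \eqref{ug} on every subcurve of $\gamma$ that lies in $U_i$. Fix such a curve and parametrize it by arc length, which affects neither these properties nor the conclusion. If $\gamma([q,r])\subseteq U_i$, then summing \eqref{ug} over partitions of $[q,r]$ gives
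\begin{equation}
\label{length}
l\bigl(h(\gamma)|_{[q,r]}\bigr)\leq\int_q^r g_i(\gamma(t))\,dt<\infty.
\end{equation}
By compactness the domain of $\gamma$ is a finite union of such intervals, so $v_{h(\gamma)}$ is finite and absolutely continuous. Differentiating \eqref{length} shows that $v_{h(\gamma)}'\leq g_i\circ\gamma$ almost everywhere on the relatively open set $\gamma^{-1}(U_i)$. As there are countably many $i$, we have $v_{h(\gamma)}'\leq g\circ\gamma$ almost everywhere. Now \eqref{change}, applied to $h(\gamma)$, gives \eqref{chain}. The choice $\sigma=1$ gives \eqref{ug}.
\end{proof}

\begin{remark}
\label{existence}
The lemma also shows that $g_h$ exists for $h\in N^{1,Q}_{\loc}(X,Z)$. Take a finite measure $\mu_0$ with the same null sets as $\mu$, and a minimizing sequence $g_i$ for $\int_X\arctan g\,d\mu_0$ among the weak upper gradients in $L^Q_{\loc}(X)$. By the lemma with all $U_i=X$, the function $g=\inf_i g_i$ is a minimizer. If $\tilde g$ is another competitor, then so is $\min(g,\tilde g)$, which forces $g\leq\tilde g$ almost everywhere.
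\end{remark}

We come to the main step. No measure is involved in it.

\begin{proof}[Proof of Theorem \ref{retrace}]
If $\rho$ is an upper gradient, summing \eqref{ug} over partitions gives $l(h(\gamma))\leq\int_\gamma\rho\,ds$ for all rectifiable $\gamma$. Hence $\rho$ is admissible for $\Lambda(h)$.

Conversely, let $\rho$ be admissible for $\Lambda(h)$. Let $\gamma\colon[a,b]\to X$ be rectifiable, put $d=|h(\gamma(b))-h(\gamma(a))|$, and fix a positive integer $n$. For $k=0,\dots,\lfloor nd\rfloor$, let $t_k$ be the first time at which the continuous function $t\mapsto|h(\gamma(t))-h(\gamma(a))|$ equals $k/n$. These times increase with $k$, and the subcurves $\gamma_k=\gamma|_{[t_{k-1},t_k]}$ satisfy $l(h(\gamma_k))\geq1/n$ by the triangle inequality.

Traverse $\gamma_k$ a total of $n$ times, alternately forward and backward. The resulting curve is rectifiable and belongs to $\Lambda(h)$, so $n\int_{\gamma_k}\rho\,ds\geq1$. Therefore
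\[
\int_\gamma\rho\,ds\geq\sum_{k=1}^{\lfloor nd\rfloor}\int_{\gamma_k}\rho\,ds\geq\frac{\lfloor nd\rfloor}{n}.
\]
Letting $n\to\infty$ gives $\int_\gamma\rho\,ds\geq d$.
\end{proof}

\section{Geometric and analytic quasiconformality}
\label{equivalence}

\begin{proof}[Proof of Theorem \ref{main}]
(I)$\Rightarrow$(II).
Let $\sigma$ be admissible for $f(\Gamma)$. Apply Lemma \ref{glue} to the cover $\{X\}$ and the function $g_f$. By \eqref{chain}, the function $(\sigma\circ f)g_f$ is admissible for $\Gamma$ once a family of modulus zero is removed. Using (I) and then \eqref{jacobian}, we obtain
\[
\Mod_Q(\Gamma)\leq\int_X(\sigma\circ f)^Qg_f^Q\,d\mu
\leq K\int_X(\sigma\circ f)^QJ_f\,d\mu
\leq K\int_Y\sigma^Q\,d\nu.
\]
Taking the infimum over $\sigma$ gives (II).

(II)$\Rightarrow$(I).
Let $U\subseteq X$ be open with $f^*\nu(U)<\infty$, and let $\epsilon>0$. Every curve in $f(\Lambda(f|_U))$ lies in $f(U)$ and has length at least $1$. The characteristic function of $f(U)$ is thus admissible for this family, and (II) gives
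\[
\Mod_Q(\Lambda(f|_U))\leq Kf^*\nu(U).
\]
By Theorem \ref{retrace}, $f|_U$ therefore has an upper gradient $\rho_U$ with
\[
\int_U\rho_U^Q\,d\mu\leq Kf^*\nu(U)+\epsilon.
\]

Countably many such open sets cover $X$, and we may include the given set $U$ among them. Lemma \ref{glue} then provides a weak upper gradient for $f$ in $L^Q_{\loc}(X)$ that is at most $\rho_U$ on $U$. Hence $f\in N^{1,Q}_{\loc}(X,Y)$, and $g_f\leq\rho_U$ almost everywhere on $U$. Since $\epsilon$ was arbitrary,
\[
\int_Ug_f^Q\,d\mu\leq Kf^*\nu(U).
\]
This inequality is trivial when $f^*\nu(U)=\infty$. It therefore holds for all open sets and, by outer regularity, for all Borel sets. With $N$ as in \eqref{jacobian}, every Borel set $E$ now satisfies
\[
\int_Eg_f^Q\,d\mu=\int_{E\setminus N}g_f^Q\,d\mu\leq Kf^*\nu(E\setminus N)=K\int_EJ_f\,d\mu.
\]
As $\mu$ is $\sigma$-finite, $g_f^Q\leq KJ_f$ almost everywhere.
\end{proof}

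\begin{remark}
The same proof shows that a continuous map $f\colon X\to Y$, injective or not, satisfies (II) if and only if $f\in N^{1,Q}_{\loc}(X,Y)$ and
\[
\int_{f^{-1}(E)}g_f^Q\,d\mu\leq K\nu(E)\qquad\text{for all Borel sets }E\subseteq Y.
\]
This inequality gives $\int_X(\sigma\circ f)^Qg_f^Q\,d\mu\leq K\int_Y\sigma^Q\,d\nu$, which is all that the first half of the proof needs. In the second half, take $U=f^{-1}(V)$ with $V$ open and $\nu(V)<\infty$, and use the characteristic function of $V$ and the outer regularity of $\nu$. This form of the theorem is due to Ntalampekos and Romney \cite{NR} for metric surfaces with $Q=2$, and to Ikonen, Lu\v ci\'c, and Pasqualetto \cite{ILP} for complete spaces with $Q>1$.
\end{remark}

\begin{remark}
We have applied (II) to curves that are not injective. No proof that includes $Q=1$ can avoid this, as a variant of the example in \cite[Remark 3.11]{Williams} shows.

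Let $X=Y=[0,1]$ with Lebesgue measure, and let $f$ be an increasing homeomorphism that is not absolutely continuous, so that (I) fails. Let $\Gamma$ consist of injective curves, and let $\sigma\in L^1$ be admissible for $f(\Gamma)$. The function $u(x)=\int_0^{f(x)}\sigma(y)\,dy$ is continuous and nondecreasing, and it increases by at least $1$ across the interval traced by any $\gamma\in\Gamma$. Choose a piecewise linear interpolant $w$ of $u$ with $|w-u|\leq\delta<1/2$. Then $w'/(1-2\delta)$ is admissible for $\Gamma$ and has integral $\|\sigma\|_1/(1-2\delta)$. Letting $\delta\to0$, we see that $\Mod_1(\Gamma)\leq\Mod_1(f(\Gamma))$ for every family of injective curves.

For $Q>1$, Williams's limiting argument needs modulus bounds only for families defined by the distance between endpoints. He uses this to prove a separate result, the annular criterion \cite[Theorem 1.2]{Williams}, which we do not reprove here.
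\end{remark}

\end{document}
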